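\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mm}{\mathsf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\bigskip\noindent{\bf\large #1}\ }

\begin{document}

\title{An elementary approach to the Kolmogorov set\\ of well--spaced planetary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
In the direction of a conjecture by V. I. Arnold, G. Pinzari \cite{P13} showed that, in the spatial three--body problem and in the planar many--body problem, the density of the Kolmogorov set tends to one as the planetary masses and the ratios of the semi--axes tend to zero, the bound on eccentricities and inclination being fixed. We give a direct, self--contained proof of this theorem. For three bodies it consists of an elementary integral, a $3\times3$ determinant, one step of averaging and a short {\sc kam} iteration. Only classical coordinates are used, and no Birkhoff normal form is needed. The proof also removes the logarithm from the measure estimate, and the condition relating the masses to the semi--axes.
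\end{abstract}

\noindent{\footnotesize{\bf Keywords:} planetary problem, Kolmogorov set, quadrupolar approximation, {\sc kam} theory with several time scales.

\smallskip\noindent{\bf MSC numbers:} 37J40, 70F07, 70F10, 70F15, 70H08.}

\tableofcontents

\section{Introduction and results}

\para{1.1}
Consider a star of mass $\bar m_0$ and $n\ge2$ planets of masses $\mu\bar m_1,\dots,\mu\bar m_n$. In canonical heliocentric variables their Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=1}^n\Big(\frac{\bar m_0+\mu\bar m_j}{2\bar m_0\bar m_j}|y_j|^2-\frac{\bar m_0\bar m_j}{|x_j|}\Big)
+\mu\sum_{i<j}\Big(\frac{y_i\cdot y_j}{\bar m_0}-\frac{\bar m_i\bar m_j}{|x_i-x_j|}\Big).
\end{equation}
The $j^{\rm th}$ term of the first sum defines an ellipse, with semi--major axis $a_j$ and eccentricity $e_j$.

For small $\mu$, quasi--periodic motions fill a set of positive measure, the \emph{Kolmogorov set}, near the circular and coplanar motions. This is Arnold's theorem \cite{A63}, whose proof was completed in \cite{R95,F04,CP11}. In the proofs based on Birkhoff normal form, the lower bound on the density of this set tends to one only if eccentricities and inclinations tend to zero. Arnold dispensed with this restriction for three bodies in a plane, and conjectured that the same could be done for three bodies in space \cite[pp.~128--129]{A63}. Pinzari \cite[Theorem A]{P13} obtained a result of this kind for well separated orbits, both for three bodies in space and for any number of bodies in a plane. That theorem is our subject. We do not discuss the independent result of \cite{P13} on exponential stability.

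\para{1.2}
Fix the $\bar m_j$, a number $p\ge1$, and a non--empty bounded open convex polytope $\cA$ with closure in $(0,\infty)^n$. Given $0<\alpha<1$, take reference lengths $A_j$ such that
\begin{equation}\label{spacing}
A_1=1,\qquad A_j\le\alpha A_{j+1},\qquad A_n\le\alpha^{-p},\qquad A_j^2/A_{j+1}^3\ \text{ is non--increasing in } j .
\end{equation}
Define the domain
\begin{equation}\label{D}
\cD_\alpha:\qquad \Big(\frac{a_1}{A_1},\dots,\frac{a_n}{A_n}\Big)\in\cA,\qquad
\sum_j e_j^2+(1-e_1^2)\sin^2\iota<\epsilon_*^2 .
\end{equation}
In the planar problem all planets revolve in the same direction and $\iota=0$. In the spatial three--body problem $\iota<\pi/2$ is the mutual inclination, $A_2=1/\alpha$, and the direction of the total angular momentum is fixed.\footnote{The theorem then holds in the twelve--dimensional phase space too. Its Liouville measure is the ten--dimensional one, times the length $G$ of the angular momentum, times the area on the sphere of directions \cite{D83}; and $G$ varies by a bounded factor on $\cD_\alpha$.}

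\medskip\noindent{\bf Theorem A}\ {\it
Consider the spatial three--body problem or the planar $(1+n)$--body problem. There are positive numbers $\epsilon_*,\alpha_*,\mu_*,C_*$, depending only on the $\bar m_j$, $\cA$ and $p$, with the following property. For all $0<\alpha<\alpha_*$ and $0<\mu<\mu_*$ there is a set $\cK\subset\cD_\alpha$ of positive Liouville measure, with
\[
\meas\cK>\big(1-C_*(\mu^{1/4}+\sqrt\alpha)\big)\meas\cD_\alpha ,
\]
which is a union of invariant tori, of dimension $5$ in the spatial case and $2n$ in the planar one. On each torus the flow is analytically conjugate to a linear flow with Diophantine frequency. In the spatial case $\mu^{1/4}$ may be replaced by $\mu$.}

\medskip
This contains Theorem A of \cite{P13}, as we now explain.
\begin{itemize}
\item[--] In \cite{P13} the error is $\mu^{1/4}(\log\alpha^{-1})^{\beta_*}+\sqrt\alpha$, and $\mu<c_*(\log\alpha^{-1})^{-4\beta_*}$ is assumed. There as here, $\epsilon_*$ stays fixed while the error tends to zero.
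\item[--] For three bodies, the range of semi--axes used in \cite[\S3.1]{P13} is $a_-<a_1<\alpha a_2<a_+$, which has the form \eqref{D}. The region $a_-\le a_1<\alpha a_2$ has infinite measure. Our estimate holds in each of its cells where $a_1$ and $a_1/a_2$ vary by a factor two: rescale lengths and replace $\alpha$ by $2^{-k}\alpha$.
\item[--] For $n\ge3$, the spacing in \cite[Remark 3.1]{P13} is $a_n\asymp1$ and $a_j\asymp\underline\alpha^{(3/2)^{n-j}}$ for $j<n$. After a change of the unit of length it satisfies \eqref{spacing}, with $\alpha=\underline\alpha^{3/4}$, the largest ratio of consecutive lengths. The geometric spacing $A_j=\alpha^{1-j}$ is allowed too.
\item[--] The statement in \cite{P13} does not specify how the size of $(e_1,e_2,\iota)$ is measured. The expression in \eqref{D} is a first integral of the limiting secular system, so that whole tori lie in $\cD_\alpha$. A small fixed ball in any norm defines a subset of $\cD_\alpha$ of comparable measure, so $\cK$ fills it with an error of the same order.
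\end{itemize}

\para{1.3}
The proof in \cite{P13} is set in the regularized Deprit variables of \cite{CP11}. It computes the leading secular term by means of a further symplectic chart and a uniqueness lemma for normal forms. It then removes mean--motion resonances, averages to a logarithmic order, and adapts the two--scale {\sc kam} theory of \cite{CP10}. None of this is needed here, for three reasons.
\begin{itemize}
\item[--] In Jacobi variables the whole perturbation, and not only its average, starts with the quadrupolar term. Its average is an elementary integral in the true anomaly (\S\ref{sec:formula}).
\item[--] For three bodies the mean motions have ratio of order $\alpha^{3/2}$. One step of averaging, without small divisors, leaves a remainder of relative size $\alpha$ (\S\ref{sec:space}).
\item[--] If each divisor is measured against the fastest frequency occurring in it, the ordinary {\sc kam} iteration is insensitive to the time scales (Appendix \ref{app}).
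\end{itemize}
Sections \ref{sec:formula}, \ref{sec:space} and the Appendix are the whole proof for three bodies, including the torsion and the independence of the constants of $\alpha$.

The planar case, which \cite{P13} only sketches, is proved in \S\ref{sec:plane}. It needs one more argument. Since $\mu$ may be much larger than any given power of $\alpha$, a distant planet can revolve more slowly than an inner pericentre precesses. We therefore remove the angles in order of speed, instead of removing all the mean longitudes first.

\para{1.4}
Most of the tools are known. The quadrupolar average and its integrability are classical \cite{H68,LZ76}. Averaging the two mean anomalies separately goes back to \cite{JM66}; see also \cite{F02}. The work closest to \S\ref{sec:space} is Zhao's \cite{Z14}. It uses Jacobi variables, this averaging, and the analyticity of the quadrupolar Hamiltonian across coplanar motions to construct tori in the lunar problem, for fixed masses and eccentricities bounded away from zero. The spatial problem with $n$ planets is treated in \cite{P18}, for $\mu\le\alpha^N$ and with a logarithmic factor in front of $\sqrt\alpha$.

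Our iteration is Arnold's, run at a geometric rate as proposed by R\"ussmann (see \cite{Po11}), under a non--degeneracy condition of the type in \cite{Ru01}. Divisors weighted by time scales appear in \cite{A63,CP10,P18}; for other multi--scale theorems see \cite{HLY10,QLY25}. For a single scale, square--root measure estimates are in \cite{N81,Po82} and, with Arnold's scheme, in \cite{CK20}. Our contribution is to arrange these tools so that all estimates are uniform in $\mu$ and $\alpha$.

\medskip\noindent{\bf Notation.}
The positive constants $c$, $C$, and those in $O(\cdot)$, do not depend on $\mu$, $\alpha$ or the $A_j$. We take $\epsilon_*$ small, and then $\mu$ and $\alpha$ small. Actions, frequencies and integer vectors carry the maximum norm. We write $V_r$ for the complex $r$--neighbourhood of $V\subset\R^d$, and $\T^d_s$ for that of $\T^d=(\R/2\pi\mathbb Z)^d$. The average over all mean anomalies is $\av{\cdot}$.

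\section{A formula for the secular perturbation}\label{sec:formula}

\subsection{Jacobi variables}
Put $M_j=\bar m_0+\mu(\bar m_1+\dots+\bar m_j)$ and $m_j=\bar m_jM_{j-1}/M_j$. Let $x_0=0$, and let $\bar x_j$ be the barycentre of the bodies $0,\dots,j$. Jacobi's canonical variables are
\[
X_j=x_j-\bar x_{j-1},\qquad Y_j=y_j+\frac{\mu\bar m_j}{M_j}\sum_{l>j}y_l .
\]
They diagonalize the kinetic energy, so that $H=h+P$, with $P=P_2+\dots+P_n$ and
\[
h=\sum_j\Big(\frac{|Y_j|^2}{2m_j}-\frac{m_jM_j}{|X_j|}\Big),\qquad
P_j=-\bar m_j\sum_{0\le i<j}\tilde m_i\Big(\frac1{|X_j-d_{ij}|}-\frac1{|X_j|}\Big).
\]
Here $\tilde m_0=\bar m_0$, $\tilde m_i=\mu\bar m_i$ for $i\ge1$, and $d_{ij}=x_i-\bar x_{j-1}$. Note that $P_j$ depends only on $X_1,\dots,X_j$.

From now on, orbital elements are those of the ellipses of $h$. In passing from \eqref{H} to $h$, positions, momenta and masses undergo relative changes $O(\mu)$. The functions in \eqref{D} are smooth in these data, so they change by $O(\mu)$. Set
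\[
E_j=\mu\frac{A_{j-1}^2}{A_j^3}\quad(j\ge2),\qquad Q(x,X)=\frac{3(x\cdot X)^2-|x|^2|X|^2}{2|X|^5}.
\]

\begin{lemma}\label{lem:Jacobi}
Let the $X_i/A_i$ range in a small fixed complex neighbourhood of a compact subset of $\R^3\setminus\{0\}$. Then
\[
P_j=-\mu\, m_{j-1}\bar m_j\,Q(X_{j-1},X_j)+O(\alpha E_j),\qquad
\partial_{X_i}P_j=O(E_j/A_{j-1})\quad(i<j).
\]
\end{lemma}

\begin{proof}
Expand $P_j$ in powers of the $d_{ij}$. We have
\[
\sum_i\tilde m_id_{ij}=0,\qquad
\sum_i\tilde m_i\,d_{ij}\otimes d_{ij}=\mu\sum_{1\le i<j}m_i\,X_i\otimes X_i,\qquad
\sum_i\tilde m_i|d_{ij}|^3=O(\mu A_{j-1}^3).
\]
The second identity follows by induction on $j$ from $\bar x_j=\bar x_{j-1}+\mu\bar m_jX_j/M_j$. The last estimate uses $d_{0j}=O(\mu A_{j-1})$. This proves the first claim. The same expansion gives $P_j=O(E_j)$ for all complex $X_1,\dots,X_{j-1}$ of size $O(A_{j-1})$, and Cauchy's estimate gives the second claim.
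\end{proof}

\subsection{The average of the quadrupolar term}

\begin{proposition}\label{prop:Q}
Let $X_1,X_2$ move on Keplerian ellipses with mutual inclination $\iota$. Let $g_1$ be the angle from the intersection of their planes to the pericentre of the first. Then
\begin{equation}\label{W}
\av{Q(X_1,X_2)}=\frac{a_1^2\,W}{8a_2^3(1-e_2^2)^{3/2}},\qquad
W=2+3e_1^2-3\sin^2\iota\,\big(1-e_1^2+5e_1^2\sin^2g_1\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $X_2=\varrho\,u(f)$, where $f$ is the true anomaly and $|u|=1$. The mean anomaly $\ell_2$ satisfies
\[
d\ell_2=\frac{\varrho^2\,df}{a_2^2\sqrt{1-e_2^2}},\qquad \varrho=\frac{a_2(1-e_2^2)}{1+e_2\cos f},
\]
whence
\[
Q\,d\ell_2=\frac{3(X_1\cdot u)^2-|X_1|^2}{2a_2^3(1-e_2^2)^{3/2}}\,(1+e_2\cos f)\,df .
\]
The term with $\cos f$ changes sign under $f\mapsto f+\pi$. The mean of $(X_1\cdot u)^2$ is $(|X_1|^2-Z^2)/2$, where $Z$ is the height of $X_1$ over the plane of the second ellipse. So the $\ell_2$--average of $Q$ is
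\[
\frac{|X_1|^2-3Z^2}{4a_2^3(1-e_2^2)^{3/2}} .
\]
In terms of the eccentric anomaly $\zeta$, the coordinates of $X_1$ along the axes of its ellipse are $\xi=a_1(\cos\zeta-e_1)$ and $\eta=a_1\sqrt{1-e_1^2}\sin\zeta$, and $d\ell_1=(1-e_1\cos\zeta)d\zeta$. Thus
\[
\av{\xi^2}=\tfrac12a_1^2(1+4e_1^2),\qquad \av{\eta^2}=\tfrac12a_1^2(1-e_1^2),\qquad \av{\xi\eta}=0 .
\]
Since $Z=\pm\sin\iota\,(\xi\sin g_1+\eta\cos g_1)$, formula \eqref{W} follows.
\end{proof}

\section{Proof of Theorem A: three bodies in space}\label{sec:space}

In this section $\delta=\sqrt\alpha$ and $E=E_2=\mu\alpha^3$.

\subsection{Step 1: Reduction of the nodes}
Take the Delaunay variables of the two ellipses relative to the plane orthogonal to the total angular momentum, whose length is $G$. The ascending nodes are opposite, and the vertical angular momenta add up to $G$. Hence the symplectic form is the differential of
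\[
\Lambda_1d\ell_1+\Lambda_2d\ell_2+\Gamma_1dg_1+\Gamma_2dg_2+G\,d\varphi .
\]
Here $\Lambda_j=m_j\sqrt{M_ja_j}$, $\Gamma_j=\Lambda_j\sqrt{1-e_j^2}$, the $g_j$ are the arguments of the pericentres, and $\varphi$ is the longitude of a node. With $\Theta=G-\Gamma_2$, the last two terms become $\Theta\,d(-g_2)+G\,d(\varphi+g_2)$. The angle conjugate to $G$ is cyclic.

Multiply $\Lambda_2,\Gamma_2,G$ by $\delta$, keeping their names. The five actions $(\Lambda_1,\Lambda_2,\Gamma_1,\Theta,G)$ are now of order one, and the symplectic form is
\begin{equation}\label{form}
\sum_jL_j\,dI_j\wedge d\theta_j
\end{equation}
with $L=(1,\delta^{-1},1,1,\delta^{-1})$. We have $h=-\kappa_1\Lambda_1^{-2}-\alpha\kappa_2\Lambda_2^{-2}$, where $\kappa_j=m_j^3M_j^2/2$. The law of cosines in the triangle of angular momenta gives
\begin{equation}\label{iota}
1-\cos\iota=\frac{\Gamma_1-\Theta}{\Gamma_1}\Big(1+\delta\,\frac{\Gamma_1+\Theta}{2\Gamma_2}\Big),\qquad \Gamma_2=G-\delta\Theta .
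\end{equation}
The function $P$ is analytic in $\Lambda_1,\Lambda_2,e_1,e_2,\cos\iota$ and the angles, on a fixed complex domain. There, by \S\ref{sec:formula},
\begin{equation}\label{Pav}
P=O(E),\qquad \av P=-E\,\kappa_0\,\Lambda_1^4\Lambda_2^{-3}\Gamma_2^{-3}\,W+O(\alpha E),
\end{equation}
where $\kappa_0$ depends only on the masses and has a positive limit as $\mu\to0$.

\subsection{Step 2: Integration and torsion}
The only angle in $W$ is $g_1$. By \eqref{W} and \eqref{iota}, $W$ is analytic in all its arguments, $\delta$ included, in a full neighbourhood of the set $\Gamma_1=\Theta=\Lambda_1$, $\delta=0$. On this set $W=2$ and $\partial_{\Gamma_1}W=-12/\Lambda_1$, for all $g_1$. By the implicit function theorem, the nearby level curves of $W$ are analytic graphs $\Gamma_1=\Gamma(g_1)$, which may be labelled by their mean value $J$.

Now $W$ does not depend on $g_1$ when $e_1=0$ or $\iota=0$. So $\Gamma_1=\Lambda_1$ and $\Gamma_1=\Theta$ are level curves, and therefore
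\begin{equation}\label{Gamma}
\Gamma-J=(\Lambda_1-J)(J-\Theta)\times(\text{an analytic function}).
\end{equation}
The generating function $\int_0^{g_1}\Gamma\,dg$ defines a symplectic change of variables, with new actions
\[
I=(\Lambda_1,\Lambda_2,J,\Theta,G).
\]
It is analytic, with uniform bounds, on a fixed complex neighbourhood of $B\times\T^5$. Here $B$ is the compact convex set where $|J-\Lambda_1|$, $|\Theta-\Lambda_1|$, $|G-\Lambda_2|$ do not exceed a small constant, and $(\Lambda_1,\Lambda_2)$ lies in a box slightly larger than $\cA$ requires. The change only translates the angles other than $g_1$, by functions of $(I,g_1)$. So it commutes with $\av\cdot$, and the last angle remains cyclic. It turns $W$ into a function $w(I)$, and \eqref{Pav} into
\begin{equation}\label{N}
\av P=E\,N(I)+O(\alpha E),\qquad N=-\kappa_0\Lambda_1^4\Lambda_2^{-3}(G-\delta\Theta)^{-3}\,w .
\end{equation}

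\begin{lemma}\label{lem:twist}
For $\delta=0$ and $J=\Theta=\Lambda_1$, the Hessian of $N$ in $(J,\Theta,G)$ is invertible.
\end{lemma}

\begin{proof}
By homogeneity we may work at $\Lambda_1=G=1$. Let $O_k$ denote terms of order $k$ in $(J-1,\Theta-1)$. By \eqref{Gamma},
\[
w=W(J,g_1)+\partial_{\Gamma_1}W(J,g_1)\,(\Gamma-J)+O_4=W(J,g_1)-12(\Gamma-J)+O_3 .
\]
Average over $g_1$, using $\cos\iota=\Theta/\Gamma_1$ and the fact that $\Gamma-J$ has zero mean:
\[
2w=(5-3J^2)\big(3\Theta^2/J^2-1\big)+O_3 .
\]
The Hessian of $2G^{-3}w$ at $(1,1,1)$ is thus $12$ times the matrix
\[
\begin{pmatrix}8&-5&6\\-5&1&-3\\6&-3&4\end{pmatrix},
\]
whose determinant is $4$.
\end{proof}

We shrink $B$ so that, for $\delta=0$, this Hessian is invertible on all of $B$. Then we take $\epsilon_*$ so small that the actions of $\cD_\alpha$ lie well inside $B$.

\subsection{Step 3: The domain, and one step of averaging}\label{sec:domain}
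By \eqref{iota},
\[
e_1^2+e_2^2+(1-e_1^2)\sin^2\iota=2-\Theta^2/\Lambda_1^2-G^2/\Lambda_2^2+O(\delta).
\]
Consider the inequalities that define $\cA$, together with
\[
\Theta<J<\Lambda_1,\qquad G<\Lambda_2,\qquad 2-\Theta^2/\Lambda_1^2-G^2/\Lambda_2^2<\epsilon_*^2 .
\]
Write each of them as $f(I)>0$, and let $U(\eta)\subset B$ be the set where all these $f$ are $\ge\eta$. Their gradients do not vanish, so for small $\eta>0$
\begin{equation}\label{layer}
\meas\big(U(-\eta)\setminus U(\eta)\big)\le C\eta,\qquad \meas U(\eta)\ge c .
\end{equation}
By \eqref{Gamma}, $\Lambda_1-\Gamma_1$ and $\Gamma_1-\Theta$ equal $\Lambda_1-J$ and $J-\Theta$ times factors close to one. Recalling the $O(\mu)$ difference between heliocentric and Jacobi elements, we get, up to null sets,
\begin{equation}\label{sandwich}
U(\eta_0)\times\T^5\subset\cD_\alpha\subset U(-\eta_0)\times\T^5,\qquad \eta_0=C(\mu+\sqrt\alpha).
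\end{equation}

Let $r=C_1\sqrt\alpha$, with $C_1\ge1$ to be chosen. Let $V=U(\eta_0+Cr)$, with $C$ so large that the real points of $V_{2r}$ lie in $U(\eta_0)$, and that $\Lambda_1-J$ and $\Lambda_2-\Gamma_2$ have positive real part on $V_{2r}$. Then $e_1,e_2$ are holomorphic and small on $V_{2r}\times\T^5_{2s}$, for some fixed $s>0$. So $P=O(E)$ and \eqref{N} hold there.

Let $\omega_1\asymp1$ and $\omega_2\asymp\alpha^{3/2}$ be the frequencies of $h$, and let $\av P_1$ be the average of $P$ over $\theta_1$. Put
\[
\chi=\frac1{\omega_1}\int_0^{\theta_1}\big(P-\av P_1\big)d\theta_1+\frac1{\omega_2}\int_0^{\theta_2}\big(\av P_1-\av P\big)d\theta_2 .
\]
Our sign convention is that $\{F,\chi\}$ is the derivative of $F$ along the flow of $\chi$. On a slightly smaller domain,
\[
\chi=O(\alpha^{3/2}),\qquad \{h,\chi\}=\av P-P+O(\alpha^{3/2}E).
\]
The time--one map $\phi$ of $\chi$ moves the actions by $O(\alpha^{3/2})$ and the angles by $O(\alpha^{3/2}/r)=O(\alpha)$. The brackets of $\chi$ with $P$ and with $\{h,\chi\}$ are $O(E\alpha^{3/2}/r)=O(\alpha E)$. By Taylor's formula,
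\begin{equation}\label{averaged}
H\circ\phi=h+EN+O(\alpha E)\qquad\text{on } V_r\times\T^5_s .
\end{equation}
The constant here does not depend on $C_1$, once $\alpha$ is small. The last angle is still cyclic.

\subsection{Step 4: {\sc kam} Theory}
Let $B\subset\R^d$, $d\ge2$, be compact and convex with non--empty interior, and let $\beta\in\{1,2\}$. Call a map $y\in C^\beta(B,\R^d)$ \emph{$(\beta,M)$--transversal} if every $\tilde y$ at $C^\beta$--distance at most $1/M$ from $y$ satisfies
\begin{equation}\label{sublevel}
\meas\{I\in B:\ |\xi\cdot\tilde y(I)|\le\eta\}\le M\eta^{1/\beta}\qquad\text{for all } |\xi|=1,\ \eta>0 .
\end{equation}

\begin{lemma}\label{lem:transv}
Let $\cY\subset C^\beta(B,\R^d)$ be compact. Assume that, for all $y\in\cY$ and $\xi\ne0$, the derivatives of $\xi\cdot y$ of orders $1,\dots,\beta$ have no common zero. Then, for some $M$, all maps $C^\beta$--close enough to $\cY$ are $(\beta,M)$--transversal.
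\end{lemma}

\begin{proof}
By compactness there are $c>0$ and a finite cover of $B$ by balls with the following property. For $\tilde y$ near $\cY$ and $|\xi|=1$, on the part of $B$ in each ball some directional derivative of $f=\xi\cdot\tilde y$, of order $1$ or $\beta$, has modulus $\ge c$. Consider a segment in that direction. If $|f'|\ge c$, the set $|f|\le\eta$ has length $O(\eta)$. If $|f''|\ge c$, then $|f'|\le\sqrt\eta$ only on an interval of length $O(\sqrt\eta)$, and in the two remaining intervals the set $|f|\le\eta$ has length $O(\sqrt\eta)$. Fubini's theorem gives \eqref{sublevel}.
\end{proof}

Consider the form \eqref{form} with any $L_j\ge1$, and any positive numbers $\nu_1,\dots,\nu_d$, called \emph{scales}. The frequencies of a Hamiltonian $H_0(I)$ are $\omega_j=L_j^{-1}\partial_{I_j}H_0$. We call $y=(\omega_j/\nu_j)_j$ its \emph{scaled frequency map}, and we put
\[
\nu(k)=\max\{\nu_j:\ k_j\ne0\},\qquad k\in\mathbb Z^d\setminus\{0\}.
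\]

\begin{theorem}\label{thm:KAM}
There are $c,C>0$, depending only on $B$ and $M$, for which the following holds. Let $V\subset B$ be compact, $0<r,s\le1$, $E>0$, and let $H_0(I)+F(I,\theta)$ be real--analytic on $V_r\times\T^d_s$. Assume that
\begin{itemize}
\item[\rm(i)] $|Dy|\le M$ on $V_r$, and $y$ coincides on $V$ with a $(\beta,M)$--transversal map;
\item[\rm(ii)] $E\le L_j\nu_j$ for all $j$, and $E\le\nu_j$ whenever $F$ depends on $\theta_j$;
\item[\rm(iii)] $|F|\le c\,E\,s^{20(d+1)}r^{\beta+1}$.
\end{itemize}
Then the real part of $V_r\times\T^d$ contains a compact union of invariant analytic $d$--tori, of Lebesgue measure at least $(2\pi)^d(\meas V-Cr^{1/\beta})$. On each of them the flow is analytically conjugate to a Diophantine linear flow.
\end{theorem}

The proof is in Appendix \ref{app}.

\begin{proof}[Proof of Theorem A in the spatial case]
Apply Theorem \ref{thm:KAM} to \eqref{averaged}, with $H_0=h+EN$, $\beta=1$ and
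\[
\nu=(1,\ \alpha^{3/2},\ E,\ E,\ \delta E),\qquad\text{so that}\qquad (L_j\nu_j)_j=(1,\alpha,E,E,E).
\]
Condition (ii) holds because the last angle is cyclic. As $\mu,\alpha\to0$, the scaled frequency map converges, on a fixed complex neighbourhood of $B$, to
\[
\big(2\kappa_1\Lambda_1^{-3},\ 2\kappa_2\Lambda_2^{-3},\ \partial_JN,\ \partial_\Theta N,\ \partial_GN\big)\big|_{\mu=\delta=0}.
\]
The Jacobian of this map is block triangular, and invertible by Lemma \ref{lem:twist}. So Lemma \ref{lem:transv} gives (i). Since $r^2=C_1^2\alpha$, condition (iii) holds for a large fixed $C_1$.

The images of the tori under $\phi$ lie in $U(\eta_0)\times\T^5$. By \eqref{layer} and \eqref{sandwich}, they lie in $\cD_\alpha$ and miss a fraction $O(\eta_0+r)=O(\mu+\sqrt\alpha)$ of it.
\end{proof}

\section{Proof of Theorem A: the planar problem}\label{sec:plane}

Put $E_1=E_2$, $L_j=A_j^{1/2}$, and
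\[
\mm_j=A_j^{-3/2},\qquad \Omega_j=E_j/L_j .
\]
These are the orders of magnitude of the mean motion and of the precession rate of planet $j$. By \eqref{spacing},
\begin{equation}\label{scales}
E_{j+1}\le E_j,\qquad \mm_{j+1}\le\alpha^{3/2}\mm_j,\qquad \Omega_{j+1}\le\sqrt\alpha\,\Omega_j,\qquad \Omega_j\le\alpha^2\mm_j .
\end{equation}

\subsection{Step 1: The integrable part}
The actions of planet $j$ are $I_j=(\Lambda_j,t_j)$, where
\[
\Lambda_j=m_j\sqrt{M_ja_j/A_j},\qquad t_j=\Lambda_j(1-u_j),\qquad u_j=\sqrt{1-e_j^2}.
\]
Its angles $\theta_j=(\lambda_j,\vartheta_j)$ are the mean longitude and minus the longitude of the pericentre. Both pairs have weight $L_j$ in \eqref{form}. We give $\lambda_j$ the scale $\mm_j$, and $\vartheta_j$ the scale $\Omega_j$.

Call a function \emph{regular} if it is holomorphic in Poincar\'e's variables $\Lambda_j$, $\lambda_j$, $\sqrt{t_j}\,e^{\pm\ii\vartheta_j}$ on a complex domain independent of $\mu$ and $\alpha$, the last two variables ranging in small discs about $0$. The $X_j/A_j$ are regular. A regular function that does not depend on $\vartheta_j$ is holomorphic in $t_j$ on a disc about $0$. Let $|F|^*_j$ be the supremum of the gradient of $F$ in the four Poincar\'e variables of planet $j$. By Lemma \ref{lem:Jacobi}, $|P_l|_j^*$ is $O(E_lA_j/A_{l-1})$ for $j<l$, is $O(E_l)$ for $j=l$, and vanishes for $j>l$. In particular,
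\begin{equation}\label{Pl}
|P_l|_j^*\le CE_j,\qquad |P_l|^*_j\le C\mu\alpha^{3/2}L_j\mm_l .
\end{equation}

Let $N(I)$ be the average of $P$ over all angles, and split
\begin{equation}\label{split}
H=h+N+S_1+\dots+S_n+R_0,\qquad R_0=P-\av P .
\end{equation}
Here $S_i$ collects the harmonics of $\av P$ that contain $\vartheta_i$ and none of $\vartheta_1,\dots,\vartheta_{i-1}$. Proposition \ref{prop:Q}, with $\iota=0$, gives
\[
\av{P_{j+1}}=-E_{j+1}\big(b_j(\Lambda)(5-3u_j^2)u_{j+1}^{-3}+O(\alpha)\big),\qquad b_j>0 .
\]
The leading term contains no angle. Hence
\begin{equation}\label{S}
|S_i|_j^*\le C\alpha E_j .
\end{equation}
Moreover, up to $O(\alpha)$, the scaled frequencies of $h+N$ are
\begin{equation}\label{y}
y_{\lambda_j}=\frac{2\kappa_j}{\Lambda_j^{3}},\qquad
y_{\vartheta_j}=-\frac3{\Lambda_j}\Big[\,2\sigma_jb_j\,u_ju_{j+1}^{-3}+b_{j-1}(5-3u_{j-1}^2)u_j^{-4}\Big].
\end{equation}
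Here $\kappa_j=m_j^3M_j^2/2$, $\sigma_j=E_{j+1}/E_j\in[0,1]$, $\sigma_1=1$, and the terms with $b_0$ or $b_n$ are absent. In particular $|y_{\vartheta_j}|\ge c$ near $t=0$.

We check the hypothesis of Lemma \ref{lem:transv}, with $\beta=2$, for the compact family \eqref{y}, where $\mu=0$ and $\sigma_2,\dots,\sigma_{n-1}$ range over $[0,1]$. Use $(\Lambda,u)$ as coordinates. Let $f$ be a linear combination of the functions \eqref{y} whose first and second derivatives vanish at a point with $u=(1,\dots,1)$. Let $\xi_j$ be the coefficient, at that point, of the $j^{\rm th}$ square bracket. Then
\[
0=\partial_{u_1}^2f=-6b_1\xi_2,\qquad 0=\partial_{u_j}\partial_{u_{j+1}}f=6b_j(4\xi_{j+1}-\sigma_j\xi_j).
\]
As $\sigma_1=1$, all the $\xi_j$ vanish. Differentiating in $\Lambda$, we see that the coefficients of the $y_{\lambda_j}$ vanish too. By compactness the hypothesis holds on a box $B$ where the $|t_j|$ are small. We take $\epsilon_*$ so small that the actions of $\cD_\alpha$ lie well inside $B$.

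\subsection{Step 2: The non--resonant set}
Define $U(\eta)$ as in \S\ref{sec:domain}, from the inequalities \eqref{D} and $t_j>0$. Then \eqref{layer} and \eqref{sandwich} hold, with $\T^{2n}$ in place of $\T^5$. Let $\omega$ be the frequency map of $h+N$, and put
\[
\gamma_0=\mu^{1/4}+\sqrt\alpha,\qquad K=(\log\alpha)^2,\qquad \gamma=\gamma_0K^{-2n-2},\qquad r=\gamma K^{-2},
\]
\[
V=\{I\in U(\eta_0+\gamma_0):\ |k\cdot\omega(I)|\ge2\gamma\nu(k)\ \text{ for } 0<|k|\le K\}.
\]
Then $|k\cdot\omega|\ge\gamma\nu(k)$ on $V_r$. We claim that
\begin{equation}\label{measV}
\meas\big(U(-\eta_0)\setminus V\big)\le C\gamma_0 .
\end{equation}
Given $k$, let $\lambda_j$ be the first mean longitude occurring in it. Suppose that there is none, or that $\mm_j\le\nu(k)/K^2$. By \eqref{scales}, the term of the first $\vartheta_i$ occurring in $k$ dominates, and
\begin{equation}\label{nonres}
|k\cdot\omega|\ge c\,\nu(k)\quad\text{on a fixed complex neighbourhood of } B .
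\end{equation}
Such a $k$ removes nothing. Otherwise, note that only the $P_l$ with $l\ge j$ depend on $\Lambda_j$. So \eqref{Pl} gives
\[
|\partial_{\Lambda_j}(k\cdot\omega)|\ge(c-CK\mu\alpha^{3/2})\,\mm_j\ge c\,\nu(k)/(2K^2),
\]
and $k$ removes a measure $O(\gamma K^2)$. Summing over $k$ proves \eqref{measV}.

\subsection{Step 3: A class of remainders}
Fix a large integer $q$, and call \emph{negligible} any term that is $O(\mu\alpha^q)$. We shall perform a number of operations depending only on $q,n,p$. Functions are holomorphic on $V_{cr}\times\T^{2n}_c$, where $c$ is decreased at each use of Cauchy's estimate. The domains of regular functions shrink in the same way. We write $a\lesssim b$ for $a\le CK^Cb$, where $C$ may depend on $q$. Thus
\[
\alpha\lesssim\gamma^2,\qquad \mu\lesssim\gamma^4,\qquad r\le\gamma\lesssim r .
\]

Fix $i$, and consider only functions that do not depend on the angles of the planets $1,\dots,i-1$. Put
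\[
|F|_j=\sup\big(|\partial_{\theta_j}F|+r|\partial_{I_j}F|\big),\qquad
\|F\|=\max_j\frac{|F|_j}{E_j},\qquad v(F)=\max_{j\ge i}\frac{|F|_j}{L_j}.
\]
The first seminorm, $\|F\|$, compares $F$ with the secular terms, planet by planet. The second, $v(F)$, measures how fast $F$ moves the planets $i,\dots,n$. Clearly $v(F)\le\Omega_i\|F\|$. For regular functions define $\|F\|^*$ and $v^*(F)$ in the same way from $|F|_j^*$. Since $|t_j|\ge r$ on $V_r$, we have $|F|_j\le C|F|_j^*$. If $\|F\|\lesssim1$, the harmonics of $F$ with $|k|>K$ have a negligible sum.

For $T=\sum_{0<|k|\le K}T_k(I)e^{\ii k\cdot\theta}$, let
\[
\chi_T=\sum_k\frac{T_k\,e^{\ii k\cdot\theta}}{\ii\,k\cdot\omega},\qquad\text{so that}\qquad\{h+N,\chi_T\}=-T .
\]

\begin{lemma}\label{lem:rules}
{\rm(a)} For every $j$,\ \ $|\{F,G\}|_j\lesssim\gamma^{-1}\big(|F|_j\,v(G)+v(F)\,|G|_j\big)$.

\noindent{\rm(b)} If all harmonics of $T$ have $\nu(k)=\nu\ge\Omega_i$, then $\|\chi_T\|\lesssim\|T\|/(\gamma\nu)$ and $v(\chi_T)\lesssim v(T)/(\gamma\nu)$.

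\noindent For regular functions independent of $\lambda$, both statements hold for the starred seminorms, with $1$ in place of $\gamma$.
\end{lemma}

\begin{proof}
Only the planets $m\ge i$ contribute to $\{F,G\}$, each with a factor $1/L_m$. Leibniz's rule and Cauchy's estimate give (a).

In (b) we may assume that $T$ is a single harmonic. Differentiating the quotient,
\[
|\chi_T|_j\lesssim\frac{|T|_j}{\gamma\nu}+\frac{r\sup|T\,\partial_{I_j}(k\cdot\omega)|}{(\gamma\nu)^2}.
\]
If an angle of planet $m$ occurs in $k$, then $\sup|T|\le|T|_m\le L_mv(T)$. The contribution of $N$ to $\partial_{I_j}(k\cdot\omega)$ is a sum, over such $m$, of terms $\lesssim E_j/L_m$, by \eqref{Pl}. The contribution of $h$ is present only if $\lambda_j$ occurs in $k$, and then it is $\lesssim\mm_j\le\nu$. Hence
\[
|\chi_T|_j\lesssim\frac1{\gamma\nu}\Big(|T|_j+\frac{E_j\,v(T)}\nu\Big).
\]
This gives (b), because $v(T)\le\nu\|T\|$, and $E_j\le\nu L_j$ for $j\ge i$.

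In the regular case the proofs are the same. Cauchy's estimate loses only a constant, and the divisors obey \eqref{nonres}.
\end{proof}

We write $F\in\cR$ if
\begin{equation}\label{class}
\|F\|\lesssim1,\qquad \|\av F\|\lesssim\alpha\gamma^2,\qquad v(\partial_{\lambda_j}F)\lesssim\alpha\gamma^4\mm_j\quad\text{for all } j,
\end{equation}
and $F\in a\cR$ if these bounds hold with an additional factor $a$. By \eqref{Pl}, $R_0\in\cR$ for $i=1$. The class is stable under averaging over any angle and under truncation at order $K$. The map $T\mapsto\chi_T$ commutes with $\av\cdot$ and $\partial_{\lambda_j}$. So, in Lemma \ref{lem:rules}(b), $T\in\cR$ implies $\chi_T\in(\gamma\nu)^{-1}\cR$.

\begin{lemma}\label{lem:class}
{\rm(a)} If $F\in\cR$ and $G$ does not depend on $\lambda$, then $\{F,G\}\in\gamma^{-1}\Omega_i\|G\|\,\cR$.

\noindent{\rm(b)} Let $\nu\ge\Omega_i$, and let $F,G\in\cR$ be independent of the $\lambda_j$ with $\mm_j>\nu$. Then $v(F)\lesssim\alpha\gamma^2\nu$ and $\{F,G\}\in\gamma\nu\,\cR$.
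\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:rules}(a), the operator $\{\cdot,G\}$ multiplies both $\|\cdot\|$ and $v$ by a factor $\lesssim\gamma^{-1}\Omega_i\|G\|$. It commutes with $\av\cdot$ and $\partial_{\lambda_j}$.

(b) Write $F=\av F+\tilde F$, and likewise $G$. Then
\[
v(\av F)\lesssim\alpha\gamma^2\nu,\qquad v(\tilde F)\lesssim\sum_jv(\partial_{\lambda_j}F)\lesssim\alpha\gamma^4\nu .
\]
By (a), the brackets that involve $\av F$ or $\av G$ belong to $\gamma\nu\cR$. For the remaining one, Lemma \ref{lem:rules}(a) gives
\[
\|\{\tilde F,\tilde G\}\|\lesssim\gamma\nu\cdot\alpha\gamma^2,\qquad
v\big(\partial_{\lambda_j}\{\tilde F,\tilde G\}\big)\lesssim\alpha\gamma^3\nu\cdot\alpha\gamma^4\mm_j .
\]
These imply the three bounds \eqref{class}, with the factor $\gamma\nu$.
\end{proof}

\subsection{Step 4: Removing the angles}

\begin{proposition}\label{prop:NF}
Let $\rho=\alpha^{n(p+1)+1}$. For each $q$ and for small $\alpha$, there is an injective real--analytic symplectic map $\Psi$, moving the actions by $\lesssim\alpha$, such that
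\[
H\circ\Psi=h+N+R(I)+O(\mu\alpha^q)\qquad\text{on } V_\rho\times\T^{2n}_\rho .
\]
The function $R$ is holomorphic on $V_{cr}$, and $\|R\|\lesssim\alpha\gamma^2$ there.
\end{proposition}

\begin{proof}
There are $n$ stages. At the start of stage $i$ the Hamiltonian is, up to negligible terms,
\begin{equation}\label{stage}
h+N+S_i+\dots+S_n+R,\qquad R\in\cR,
\end{equation}
and $R$ does not depend on the angles of the planets $1,\dots,i-1$. For $i=1$ this is \eqref{split}. Negligible terms are set aside until the end.

Every transformation will be the time--one map $\phi$ of some $\chi=\chi_T$ with $\|T\|\lesssim1$ and $v(\chi)\lesssim\alpha$. It moves the actions by $\lesssim\alpha$, which is much less than $r$, and the angles of the planets $i,\dots,n$ by $\lesssim\alpha/\gamma\lesssim\sqrt\alpha$. The operator $D=\{\cdot,\chi\}$ multiplies suprema by a factor $\lesssim\sqrt\alpha$, and $\sup|DF|\lesssim\mu\sqrt\alpha$ if $\|F\|\lesssim1$. For such $F$, Taylor's formula gives, up to a negligible term,
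\begin{equation}\label{Lie}
(h+N+F)\circ\phi=h+N+F-T+\sum_{l=1}^{2q}\Big(\frac{D^lF}{l!}-\frac{D^lT}{(l+1)!}\Big).
\end{equation}

\emph{Removal of $S_i$.} Let $T$ be the truncation of $S_i$ at order $K$. By \eqref{S} and the regular case of Lemma \ref{lem:rules}, $\|\chi\|^*\lesssim\alpha/\Omega_i$, whence $v(\chi)\lesssim\alpha$. By the same lemma, for $l\ge1$ and $m\ge i$,
\[
\|D^lS_m\|^*+\|D^lT\|^*\lesssim\alpha^2\lesssim\alpha\gamma^2 .
\]
These terms do not depend on $\lambda$, so they belong to $\cR$. The $D^lR$ belong to $\cR$ by Lemma \ref{lem:class}(a). We thus reach $h+N+S+R$, with $S=S_{i+1}+\dots+S_n$ and a new $R\in\cR$.

Since $S$ is regular and free of the angles of planet $i$, we have $|S|_i\lesssim r\alpha E_i$. Therefore
\begin{equation}\label{vS}
v(S)\lesssim\alpha(r+\sqrt\alpha)\,\Omega_i\lesssim\alpha\gamma\,\Omega_i .
\end{equation}

\emph{Removal of the angles of scale at least $\Omega_i$.} These are $\vartheta_i$ and the $\lambda_j$ with $j\ge i$ and $\mm_j\ge\Omega_i$; they include $\lambda_i$. We treat them in decreasing order of scale. Let $\psi$ be the current angle and $\nu$ its scale, and assume that $R$ is free of the previous ones. Let $R^\psi$ be $R$ minus its $\psi$--average, and let $T$ be the truncation of $R^\psi$. All harmonics of $T$ have $\nu(k)=\nu$. So, by Lemmas \ref{lem:rules}(b) and \ref{lem:class}(b),
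\[
\chi\in(\gamma\nu)^{-1}\cR,\qquad v(\chi)\lesssim\frac{v(R^\psi)}{\gamma\nu}\lesssim\alpha\gamma .
\]
Apply \eqref{Lie} with $F=S+R$. By Lemma \ref{lem:class}(a), $DS\in\alpha\gamma^{-2}\cR\subset\cR$. By Lemma \ref{lem:class}(b), all the other terms of the sum then belong to $\cR$. They are free of the previous angles. By Lemma \ref{lem:rules}(a) and \eqref{vS}, their $v$--seminorms are
\[
\lesssim\gamma^{-1}v(\chi)\big(v(S)+v(R)\big)\lesssim\frac\alpha\gamma\,v(R^\psi)\lesssim\sqrt\alpha\;v(R^\psi).
\]
Also, $R-T$ is independent of $\psi$ up to a negligible tail. Hence the new remainder is in $\cR$, and $v(R^\psi)$ has gained a factor $\lesssim\sqrt\alpha$.

Initially $v(R^\psi)\lesssim\mu$, and always $\sup|R^\psi|\le CL_nv(R^\psi)$, with $L_n\le\alpha^{-p/2}$. So, after more than $2q+p$ repetitions, $R^\psi$ is negligible, and we pass to the next angle. When the list is exhausted we have \eqref{stage} for $i+1$. After stage $n$, the remainder $R=\av R$ depends only on $I$, and $\|R\|\lesssim\alpha\gamma^2$.

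\emph{The negligible terms.} Let $\Psi$ be the composition of all these maps. Those of stage $i$ translate the angles of the planets $1,\dots,i-1$ by functions of the other variables. These translations may be large, but they are $\lesssim\sup|\chi|/r\lesssim L_n\sqrt\alpha$, and they add up under composition. By Cauchy's estimate, any product of consecutive maps of one stage has derivative at most $\alpha^{-p-1}$, on a slightly smaller domain. Real points of $V\times\T^{2n}$ stay real, with actions at distance $\lesssim\alpha$ from $V$. Hence, through the $n$ stages, a point of $V_\rho\times\T^{2n}_\rho$ stays within $\rho\,\alpha^{-n(p+1)}=\alpha$ of such a real point. So it remains in the domains where the negligible terms were estimated.
\end{proof}

\begin{proof}[Proof of Theorem A in the planar case]
Apply Theorem \ref{thm:KAM} to $H\circ\Psi$, with $H_0=h+N+R$, $d=2n$, $\beta=2$, $E=\Omega_n$, and both widths equal to $\rho$.

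The contribution of $R$ to the scaled frequency map, with its first two derivatives, is $\lesssim\alpha\gamma^2/r^3\lesssim\sqrt\alpha$. The same bound holds after multiplication by a cut--off function equal to $1$ on $V$, supported in $V_{cr}$, with $l^{\rm th}$ derivatives $O(r^{-l})$. So Step 1 and Lemma \ref{lem:transv} give (i). Condition (ii) holds because $\Omega_n$ is the smallest scale. Finally $\Omega_n\ge\mu\alpha^{4p}$, and $\rho$ does not depend on $q$. So (iii) holds for some $q$ depending only on $n$ and $p$.

The images of the tori under $\Psi$ lie in $U(\eta_0)\times\T^{2n}\subset\cD_\alpha$. By \eqref{measV}, they miss a fraction $O(\gamma_0+\sqrt\rho)=O(\mu^{1/4}+\sqrt\alpha)$ of $\cD_\alpha$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:KAM}}\label{app}

Here constants depend only on $B$ and $M$. Put $\tau=2d+2$ and, for $j\ge0$,
\[
K_j=2^jC_0s^{-2},\qquad r_j=rK_j^{-\tau-2},\qquad \varepsilon_j=r^{\beta+1}K_j^{-5\tau},\qquad \sigma_j=K_j^{-1/2}.
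\]
Let $s_0=s$ and $s_{j+1}=s_j-3\sigma_j$. The constant $C_0$ is chosen large compared with all the constants $C$ below; in particular $s_j\ge s/2$. With $c=C_0^{-5\tau}$, hypothesis (iii) reads $|F|\le E\varepsilon_0$.

Starting from $V_0=V$ and $F_0=F$, we construct decreasing compact sets $V_j$ and Hamiltonians $H_j(I)+F_j$ on $\mathcal W_j=(V_j)_{r_j}\times\T^d_{s_j}$, with $|F_j|\le E\varepsilon_j$. The angles absent from $F$ will be absent from $F_j$. Moreover $H_{j+1}=H_j+[F_j]$, where $[\cdot]$ is the average over $\T^d$. Let $\omega^j$ and $y^j$ be the frequency map and the scaled frequency map of $H_j$.

\medskip\noindent{\bf Frequencies.}
Since $E\le L_i\nu_i$ for all $i$, Cauchy's estimate gives, on $(V_j)_{r_j/2}$,
\begin{equation}\label{dy}
|D^l(y^{j+1}-y^j)|\le C\varepsilon_jr_j^{-l-1}\le C/K_j\qquad(0\le l\le\beta).
\end{equation}
These bounds persist after multiplication by a cut--off function equal to $1$ on $V_j$, supported in $(V_j)_{r_j/2}$, with $l^{\rm th}$ derivatives $O(r_j^{-l})$. As $\sum1/K_j\le2/C_0$, at every step $|Dy^j|\le2M$ on $(V_j)_{r_j}$, and $y^j$ coincides on $V_j$ with a map satisfying \eqref{sublevel}. Define
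\[
V_{j+1}=\{I\in V_j:\ |k\cdot\omega^j(I)|\ge r\nu(k)K_j^{-\tau}\ \text{ for }0<|k|\le K_j\}.
\]
We have $k\cdot\omega^j=\nu(k)\,\xi\cdot y^j$, where $\xi_i=k_i\nu_i/\nu(k)$ and $1\le|\xi|\le K_j$. So \eqref{sublevel} gives
\begin{equation}\label{loss}
\meas(V_j\setminus V_{j+1})\le CK_j^d\,(rK_j^{-\tau})^{1/\beta}\le Cr^{1/\beta}/K_j ,
\end{equation}
and the bound on $Dy^j$ gives $|k\cdot\omega^j|\ge\frac12r\nu(k)K_j^{-\tau}$ on $(V_{j+1})_{r_j}$.

\medskip\noindent{\bf The step.}
Let $T=\sum T_ke^{\ii k\cdot\theta}$ be the sum of the harmonics of $F_j$ with $0<|k|\le K_j$, and let $\chi=\sum T_ke^{\ii k\cdot\theta}/(\ii\,k\cdot\omega^j)$. By (ii), $\nu(k)\ge E$ whenever $T_k\ne0$. Hence, on $(V_{j+1})_{r_j}\times\T^d_{s_j}$,
\[
|T|\le CK_j^dE\varepsilon_j,\qquad |\chi|\le CK_j^{d+\tau}\varepsilon_j/r\le rK_j^{-3\tau}.
\]
Recall that $L_i\ge1$. By Cauchy's estimate, for $0\le t\le1$ the flow $\phi^t$ of $\chi$ moves the actions by at most $C|\chi|/\sigma_j\le r_j/4$ and the angles by at most $C|\chi|/r_j\le\sigma_j$. It therefore maps $\mathcal W_{j+1}$ into $(V_{j+1})_{r_j/2}\times\T^d_{s_j-2\sigma_j}$. In the coordinates $(I/r,\theta)$, the map $\phi_j=\phi^1$ satisfies
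\begin{equation}\label{C1}
|\phi_j-\mathrm{id}|_{C^1(\mathcal W_{j+1})}\le Cr|\chi|/r_j^2\le C/K_j .
\end{equation}
Since $\{H_j,\chi\}=-T$, we have $(H_j+F_j)\circ\phi_j=H_{j+1}+F_{j+1}$, with
\[
F_{j+1}=F_j-[F_j]-T+\int_0^1\{F_j-(1-t)T,\chi\}\circ\phi^t\,dt .
\]
On $\mathcal W_{j+1}$ this gives
\[
|F_{j+1}|\le E\varepsilon_j\Big(\sum_{|k|>K_j}e^{-|k|\sigma_j}+\frac{CK_j^d\,|\chi|}{r_j\sigma_j}\Big)\le\frac{CE\varepsilon_j}{K_j}\le2^{-5\tau}E\varepsilon_j=E\varepsilon_{j+1},
\]
which closes the induction.

\medskip\noindent{\bf The tori.}
Let $V_\infty=\bigcap V_j$ and $\Phi_j=\phi_0\circ\dots\circ\phi_{j-1}$. By \eqref{C1}, in the coordinates $(I/r,\theta)$ we have $|D\Phi_j-\mathrm{Id}|\le1/2$ and $|\Phi_{j+1}-\Phi_j|\le C/K_j$. So $\Phi_j$ converges uniformly on $V_\infty\times\T^d_{s/2}$ to a map $\Phi$, and each $\Phi(I,\cdot)$ is an analytic embedding of $\T^d$.

By \eqref{dy}, $\omega^j$ converges on $V_\infty$ to some $\omega^\infty$. The vector field of $F_j$ is $O(E\varepsilon_j/r_j)$ on $V_\infty\times\T^d$, and tends to zero. Passing to the limit in the conjugacy of vector fields, we see that $\Phi(I,\cdot)$ carries the linear flow of frequency $\omega^\infty(I)$ to the flow of $H_0+F$.

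Given $k\ne0$, take the least $j$ with $|k|\le K_j$. By \eqref{dy}, $|y^\infty-y^j|\le CrK_j^{2-4\tau}$. Hence
\[
|k\cdot\omega^\infty|\ge\tfrac12r\nu(k)K_j^{-\tau}\ge\tfrac12r\,(\min_i\nu_i)\,(K_0|k|)^{-\tau},
\]
and $\omega^\infty(I)$ is Diophantine.

\medskip\noindent{\bf Their measure.}
The $\Phi_j$ are injective and preserve volume. Every neighbourhood of the compact set $\Phi(V_\infty\times\T^d)$ contains $\Phi_j(V_\infty\times\T^d)$ for large $j$. Therefore, by \eqref{loss},
\[
\meas\Phi(V_\infty\times\T^d)\ge(2\pi)^d\meas V_\infty\ge(2\pi)^d\big(\meas V-Cr^{1/\beta}\big).
\]
This proves the theorem.\qed

\begin{thebibliography}{99}\footnotesize

\bibitem{A63} V. I. Arnold. Small denominators and problems of stability of motion in classical and celestial mechanics. \emph{Russian Math. Surveys} 18(6):85--191, 1963.

\bibitem{CK20} L. Chierchia and C. E. Koudjinan. V. I. Arnold's ``Global'' KAM Theorem and geometric measure estimates. arXiv:2010.13243.

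\bibitem{CP10} L. Chierchia and G. Pinzari. Properly--degenerate KAM theory (following V. I. Arnold). \emph{Discrete Contin. Dyn. Syst. Ser. S} 3:545--578, 2010.

\bibitem{CP11} L. Chierchia and G. Pinzari. The planetary $N$--body problem: symplectic foliation, reductions and invariant tori. \emph{Invent. Math.} 186:1--77, 2011.

\bibitem{D83} A. Deprit. Elimination of the nodes in problems of $n$ bodies. \emph{Celestial Mech.} 30:181--195, 1983.

\bibitem{F02} J. F\'ejoz. Quasiperiodic motions in the planar three--body problem. \emph{J. Differential Equations} 183:303--341, 2002.

\bibitem{F04} J. F\'ejoz. D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman). \emph{Ergodic Theory Dynam. Systems} 24:1521--1582, 2004.

\bibitem{HLY10} Y. Han, Y. Li and Y. Yi. Invariant tori in Hamiltonian systems with high order proper degeneracy. \emph{Ann. Henri Poincar\'e} 10:1419--1436, 2010.

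\bibitem{H68} R. S. Harrington. Dynamical evolution of triple stars. \emph{Astron. J.} 73:190--194, 1968.

\bibitem{JM66} W. H. Jefferys and J. Moser. Quasi--periodic solutions for the three--body problem. \emph{Astron. J.} 71:568--578, 1966.

\bibitem{LZ76} M. L. Lidov and S. L. Ziglin. Non--restricted double--averaged three body problem in Hill's case. \emph{Celestial Mech.} 13:471--489, 1976.

\bibitem{N81} A. I. Neishtadt. Estimates in the Kolmogorov theorem on conservation of conditionally periodic motions. \emph{J. Appl. Math. Mech.} 45:766--772, 1981.

\bibitem{P13} G. Pinzari. Aspects of the planetary Birkhoff normal form. \emph{Regul. Chaotic Dyn.} 18:860--906, 2013. Numbering refers to arXiv:1310.0181.

\bibitem{P18} G. Pinzari. Perihelia reduction and global Kolmogorov tori in the planetary problem. \emph{Mem. Amer. Math. Soc.} 255(1218), 2018.

\bibitem{Po82} J. P\"oschel. Integrability of Hamiltonian systems on Cantor sets. \emph{Comm. Pure Appl. Math.} 35:653--696, 1982.

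\bibitem{Po11} J. P\"oschel. KAM \`a la R. \emph{Regul. Chaotic Dyn.} 16:17--23, 2011.

\bibitem{QLY25} W. Qian, Y. Li and X. Yang. The multi--scale KAM persistence without a scaling order for Hamiltonian systems. arXiv:2505.05369.

\bibitem{R95} P. Robutel. Stability of the planetary three--body problem. II. KAM theory and existence of quasiperiodic motions. \emph{Celestial Mech. Dynam. Astronom.} 62:219--261, 1995.

\bibitem{Ru01} H. R\"ussmann. Invariant tori in non--degenerate nearly integrable Hamiltonian systems. \emph{Regul. Chaotic Dyn.} 6:119--204, 2001.

\bibitem{Z14} L. Zhao. Quasi--periodic solutions of the spatial lunar three--body problem. \emph{Celestial Mech. Dynam. Astronom.} 119:91--118, 2014. arXiv:1308.5529.

\end{thebibliography}

\end{document}
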